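\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfv}{\mathfrak{v}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\SSC}{SSC}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
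\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Simple supercuspidal $L$-packets over dyadic fields]{Simple supercuspidal $L$-packets of non-split quasi-split classical groups over dyadic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $L$-packets and $L$-parameters of the simple supercuspidal representations of non-split quasi-split special orthogonal groups and of quasi-split unitary groups over any finite extension of $\Q_2$. Wildly ramified groups are included. Together with the known results for split groups, this removes the assumption $p\neq2$ from a theorem of Oi. The main step is an explicit computation of Shahidi's local coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field and $G$ the group of $F$-points of a quasi-split symplectic, special orthogonal or unitary group. The local Langlands correspondence of Arthur \cite{Art} and Mok \cite{Mok} partitions the irreducible representations of $G$ into $L$-packets $\Pi_\phi^G$. The $L$-parameter $\phi$ also defines a representation of a general linear group, the \textit{endoscopic lift} of $\Pi_\phi^G$. We are concerned with making the packet and its lift explicit for the \textit{simple supercuspidal representations} of Gross and Reeder \cite{GR}.

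For $p\neq2$, the main theorem of \cite{Oi} does this for symplectic groups and for split, unramified and ramified even special orthogonal groups. For $p=2$, the split groups were treated in \cite{HO} and \cite{AHKO}. This paper treats the remaining groups.

So let $F$ be a finite extension of $\Q_2$ with residue field $k$. Let $E/F$ be \textit{any} quadratic extension and $\mu$ the associated character of $F^\times$. We consider the quasi-split groups $\SO_{2n+2}^\mu$ and $\U_N$ which split over $E$. They are wildly ramified when $E/F$ is ramified. In Section \ref{sec:ssc} we label their simple supercuspidal representations as $\pi_X^G$, with $X$ in the following set $\SSC(G)$:
\[
\begin{tabular}{|c|c|}\hline
$G$ & $\SSC(G)$\\\hline
$\SO_{2n+2}^\mu$, ramified $\U_N$ & $\{(a,\zeta)\}=k^\times\times\{\pm1\}$\\
unramified $\U_N$ & $\{(\omega,a)\}=(k_E^1)^\vee\times k^\times$\\\hline
\end{tabular}
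\]
Here $k_E^1$ is the group of norm one elements of the residue field of $E$. The simple supercuspidal representations of $\GL_m$ are labelled $\pi^{\GL_m}_{\omega,a,\zeta}$ as in \cite{Oi}. We write $\nu_\zeta$ for the unramified character of $F^\times$ which takes the value $\zeta$ at uniformizers.

\begin{thm}[Main theorem]\label{thm:main}
Let $G$ be one of the groups below and $X\in\SSC(G)$. Then $\{\pi_X^G\}$ is an $L$-packet, and its endoscopic lift is as follows.
\begin{description}
\item[The case of unramified $\SO_{2n+2}^\mu$, $n\geq2$]
The lift to $\GL_{2n+2}(F)$ is the parabolic induction of
\[
\pi^{\GL_{2n+1}}_{\one,a,-\zeta}\boxtimes\nu_\zeta .
\]
\item[The case of ramified $\SO_{2n+2}^\mu$, $n\geq1$]
The lift to $\GL_{2n+2}(F)$ is the parabolic induction of
\[
\pi^{\GL_{2n+1}}_{\one,a^2,\zeta}\boxtimes\mu\nu_\zeta .
\]
\item[The case of unramified $\U_N$, $N\geq2$]
The standard base change to $\GL_N(E)$ is $\pi^{\GL_N}_{\omega_E,a,(-1)^{N-1}}$, where $\omega_E(x)=\omega(x/\bar x)$.
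\item[The case of ramified $\U_N$, $N\geq2$]
The standard base change to $\GL_N(E)$ is $\pi^{\GL_N}_{\one,a,\zeta}$.
\end{description}
\end{thm}

The bounds on $n$ for orthogonal groups are those of \cite{Oi}. So Theorem \ref{thm:main}, with \cite{Oi,HO,AHKO}, settles the problem of \cite{Oi} for all groups considered there and all $p$. The $L$-parameters of the representations $\pi^{\GL_m}_{\omega,a,\zeta}$ are described in \cite{BH,IT}, so $\phi$ is also explicit as a Galois representation. We do not treat groups which are not quasi-split.

The answer differs from the one for odd $p$. For ramified orthogonal groups, the lift is supercuspidal when $p$ is odd, whereas here the wild character $\mu\nu_\zeta$ splits off. For unramified orthogonal groups, the packet has two members and $\phi$ has three constituents when $p$ is odd.

We comment on earlier work.
\begin{itemize}
\item For odd $p$, odd orthogonal and unramified unitary groups were treated in \cite{OiSO,OiU}. Tam \cite{Tam} treats epipelagic representations for odd $p$, including those of ramified unitary groups.
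\item Adrian \cite{Adr} and Adrian--Kaplan \cite{AK} approached the problem through Rankin--Selberg $\gamma$-factors of tame twists. The idea of combining these factors with the formal degree formula comes from Adrian--Henniart--Kaplan--Oi \cite{AHKO}, and we follow it. Romano \cite{Rom} also deduces the triviality of the adjoint $L$-factor from that formula, for split adjoint groups.
\item Barron and Xin \cite{BX} computed the tame $\gamma$-factors for unramified $\U_{2n}$ and all $p$, and left the determination of the $L$-parameter for $p=2$ open. For that group, Theorem \ref{thm:gamma} below recovers their formula.
\item Local coefficients for general linear groups have been computed with types by Jo and Krishnamurthy \cite{JK}. Detecting constituents of $\phi$ by poles of intertwining operators goes back to Shahidi \cite{Sha90,Sha92}.
\end{itemize}
Like \cite{HO,AHKO}, we rely on the classification of Arthur and Mok (see \cite{AGIKMS} for its status) and on the formal degree formula of Beuzart-Plessis \cite{BP1,BP2}.

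The proof has three steps.

\textbf{Step 1. Compute the tame $\gamma$-factors.}\quad
We add a hyperbolic plane to the space defining $G$ and extend the affine generic character to a compact open subgroup of the larger group. The extension is chosen to agree with the Whittaker character. Sections which transform by it have very small support (Lemma \ref{lem:support}). So the local coefficient becomes an integral over the quasi-reflections in the inducing subgroup, and this can be evaluated for any ramification of $E/F$.

\textbf{Step 2. Find the wild character.}\quad
For ramified orthogonal groups, tame twists do not always distinguish $\mu$ from $\mu\nu_{-1}$. We show that $\phi$ contains $\mu\nu_\zeta$ by exhibiting a pole of an intertwining operator.

\textbf{Step 3. Prove irreducibility.}\quad
What remains of $\phi$ has Swan conductor one. The formal degree formula excludes tame constituents, and Step 1 then identifies the parameter.

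\medbreak
\noindent{\bfseries Organization of this paper.}\quad
Section \ref{sec:ssc} classifies the simple supercuspidal representations, and Section \ref{sec:LLC} lists the results that we quote. Sections \ref{sec:LC} and \ref{sec:gamma} carry out Step 1, and Section \ref{sec:packet} carries out Steps 2 and 3. The appendix records some identities for Gauss sums.

\medbreak
\noindent{\bfseries Notation.}
\begin{description}
\item[fields]
For $D\in\{F,E\}$, the symbols $\mcO_D$, $\mfp_D$, $k_D$, $q_D$, $\val_D$, $|\cdot|_D$ have their usual meaning, with $\val_D(D^\times)=\Z$. We put $q=q_F$. The inertia subgroup of $W_D$ is $I_D$. We write $\bar x$, $\Nr$, $\Tr$ for the conjugation, norm and trace of $E/F$, and $E^1=\ker\Nr$. We fix uniformizers with $\varpi_F=\varpi_E$ if $E/F$ is unramified and $\varpi_F=\Nr\varpi_E$ otherwise. We embed $k^\times$ in $F^\times$ by the Teichm\"uller lift and put $\varpi_a:=a^{-1}\varpi_E$ for $a\in k^\times$.
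\item[additive characters]
For a finite field $k'$ of characteristic $2$, let $\psi_{k'}(x)=(-1)^{\Tr_{k'/\mathbb{F}_2}(x)}$. Then $\psi_{k'}(x^2)=\psi_{k'}(x)$. We apply $\psi_{k'}$ to integers through their residues. Fix a character $\psi_F$ of $F$ inducing $\psi_k$ on $\mcO_F$. Fix an $\mcO_F$-basis $(\beta,\theta)$ of $\mcO_E$, with $\Tr\beta=1$ and $\theta=1$ if $E/F$ is unramified, and $(\beta,\theta)=(1,\varpi_E)$ otherwise. Put $\psi_E(b\beta+c\theta):=\psi_F(b)$ for $b,c\in F$. This character induces $\psi_{k_E}$ on $\mcO_E$. We use the self-dual measure on $D$, so that $\vol(\mcO_D)=q_D^{1/2}$.
\item[tame characters]
A quasi-character $\chi$ of $D^\times$ is \textit{tame} if it is trivial on $1+\mfp_D$. Then $\chi(-1)=1$, because $p=2$. We put $Z_D(\chi):=\gamma(0,\chi,\psi_D)^{-1}$.
\end{description}

\section{Simple supercuspidal representations of classical groups}\label{sec:ssc}

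\subsection{The groups}
Put $D=F$ in the orthogonal case and $D=E$ in the unitary case, and write $\val=\val_D$ and $|\cdot|=|\cdot|_D$. Let
\[
V=\bigoplus_{i=1}^n(De_i\oplus Df_i)\oplus V_\an,\qquad N=\dim_DV,
\]
and write $v=\sum_i(x_ie_i+y_if_i)+z$ with $z\in V_\an$. We regard $x_i,y_i,z$ as functions of $v$. The remaining data are as follows.
\[
\begin{tabular}{|c|c|c|c|c|}\hline
$G$ & $V_\an$ & $Q(v)$ & $\eta$ & $\Lambda$\\\hline
$\SO_{2n+2}^\mu$ & $E$ & $\sum x_iy_i+\Nr z$ & $1$ & $0$\\
$\U_{2n+1}$ & $E$ & $\sum x_i\bar y_i+\beta\Nr z$ & $-\theta/\bar\theta$ & $F\theta$\\
$\U_{2n}$ & $0$ & $\sum x_i\bar y_i$ & $-1$ & $F$\\\hline
\end{tabular}
\]
Let $h$ be the sesquilinear form, linear in its first variable, such that $h(v',v)=\eta\overline{h(v,v')}$ and $h(v,v)=Q(v)+\eta\overline{Q(v)}$. Then $h(e_i,f_i)=1$ and $\eta\equiv1\bmod\mfp_D$, and $v$ is isotropic if and only if $Q(v)\in\Lambda$. In the unitary case a multiple of $h$ is skew-Hermitian. We realize $G$ as $\SO(V,h)$ or $\U(V,h)$, and denote its center by $Z_G$. We say that \textit{$V_\an$ is wild} if $V_\an=E$ and $E/F$ is ramified.

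For $v\in V$ and $t\in D^\times$ with $t+Q(v)\in\Lambda$, the \textit{quasi-reflection}
\[
\sigma_{v,t}(v'):=v'+t^{-1}h(v',v)v
\]
is an isometry. We put $\sigma_v:=\sigma_{v,-Q(v)}$. Let $\sigma_0$ be the reflection $\sigma_\theta$ in $\theta\in V_\an$ in the orthogonal case, and the identity in the unitary case.

\subsection{Iwahori subgroups}
The ramified $\U_2$ needs small changes, and we postpone it to Section \ref{subsec:U2}.

The centralizer of the diagonal split torus is $T=(D^\times)^n\times E^1$. The pro-$2$ radical of its parahoric subgroup is $T^+=(1+\mfp_D)^n\times\{x/\bar x\mid x\in1+\mfp_E\}$. The last factors are omitted if $V_\an=0$. For $z\in V_\an$, put $\deg z:=\frac12\val(\Nr z)$. By \cite[Section 10.1]{BT}, the affine roots are
\[
\pm\varepsilon_i\pm\varepsilon_j+\Z,\qquad \pm\varepsilon_i+\deg(V_\an\smallsetminus0),\qquad \pm2\varepsilon_i+\val(\Lambda\smallsetminus0).
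\]
We take as simple affine roots $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $1\leq i<n$, then $\alpha_n=\varepsilon_n$ or $2\varepsilon_n$ according as $V_\an=E$ or $0$, and finally $\alpha_0$ from the table below. They take a common value $r$ at a point $b=(b_1,\dots,b_n)$. The table divides the groups into three kinds.
\[
\begin{tabular}{|c|c|c|c|c|c|}\hline
kind & $G$ & $\alpha_0$ & $1/r$ & $b_1$ & $\varpi_Ec_0(g)$\\\hline
I & ramified $\SO^\mu_{2n+2}$ & $\frac12-\varepsilon_1$ & $2n+2$ & $\frac12-r$ & $z(ge_1)$\\\hline
II & unramified $\SO^\mu_{2n+2}$ & $1-\varepsilon_1-\varepsilon_2$ & $2n$ & $\frac12$ & $y_2(ge_1)$\\
II & ramified $\U_{2n}$ & $1-\varepsilon_1-\varepsilon_2$ & $2n-1$ & $\frac12$ & $y_2(ge_1)$\\\hline
III & unramified $\U_N$ & $1-2\varepsilon_1$ & $N$ & $\frac{1-r}2$ & $y_1(ge_1)$\\
III & ramified $\U_{2n+1}$ & $1-2\varepsilon_1$ & $N$ & $\frac{1-r}2$ & $y_1(ge_1)$\\\hline
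\end{tabular}
\]

Let $I^+$ be generated by $T^+$ and the groups $U_\alpha$ for the positive affine roots $\alpha$. Define $I^{++}$ in the same way, omitting $\alpha_0,\dots,\alpha_n$. The following definition is that of \cite{GR,Oi}, and makes sense without tameness.

\begin{defn}
A character of $I^+$ is \textit{affine generic} if it is trivial on $I^{++}$ and nontrivial on each $U_{\alpha_i}$. An irreducible representation of $G$ is \textit{simple supercuspidal} if it contains such a character.
\end{defn}

Put
\[
\deg v:=\min_i\{\val x_i+b_i,\ \val y_i-b_i,\ \deg z\}.
\]
Any two finite values of $\deg$ differ by a multiple of $r$. We have
\[
\val h(v,v')\geq\deg v+\deg v',\qquad \val Q(v)\geq2\deg v.
\]
If $V_\an$ is wild, the first inequality is strict for nonzero $v,v'\in V_\an$. Let $\gr V$ be the associated graded space. The image of $v$ in it is the \textit{leading term} of $v$. We say that $v$ \textit{involves} $e_i$ or $f_i$ if the corresponding coordinate of its leading term is nonzero.

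Let $\mfP_j$ be the set of endomorphisms which raise $\deg$ by at least $j$, and put $I^1:=G\cap(1+\mfP_r)$. For a positive affine root $\alpha$ we have $U_\alpha\subset1+\mfP_{\alpha(b)}$, so $I^+\subset I^1$. For an isometry $g\in1+\mfP_r$, define $c_0(g)$ by the table, and put
\[
c_i(g):=y_{i+1}(gf_i)\quad(1\leq i<n),\qquad
c_n(g):=\begin{cases}z(gf_n)&\text{if }V_\an=E,\\ x_n(gf_n)&\text{if }V_\an=0.\end{cases}
\]
These elements are integral. Their residues depend only on $g-1$ modulo $\mfP_{2r}$, so they are additive in $g$. The residue of $c_i(g)$ lies in the field $k_i$, where $k_0=k$, $k_i=k_D$ for $1\leq i<n$, and $k_n=k_E$ or $k$ according as $V_\an=E$ or $0$. (For unramified $\U_N$, this uses that $ge_1$ and $gf_n$ are isotropic.)

The $c_i$ vanish on $I^{++}$ and identify $I^+/I^{++}$ with $\bigoplus_ik_i$, with $U_{\alpha_i}$ mapping onto $k_i$. So, for $a\in k^\times$, the character
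\[
\lambda_a(g):=\psi_k(ac_0(g))\prod_{i=1}^n\psi_{k_i}(c_i(g))
\]
is affine generic on $I^+$.

\subsection{Construction of simple supercuspidal representations}\label{subsec:constr}
We define a group $K_a\supset I^+$ and an extension $\tilde\lambda_X$ of $\lambda_a|_{I^+}$ to it.
\begin{itemize}
\item For unramified $\U_N$, put $K_a:=Z_GI^+$, and let $\tilde\lambda_X$ be the inflation of $\omega$ on $Z_G=E^1$.
\item If $V_\an$ is wild, put $\varphi_a:=\varpi_E/\bar\varpi_E\in E^1\subset T$.
\item In kind II, put $v_a:=f_1+\varpi_a^{-1}e_1$ and $\varphi_a:=\sigma_0\sigma_{v_a}$. On $\gr V$, the element $\sigma_{v_a}$ exchanges $f_1$ and $\varpi_a^{-1}e_1$, and is the identity in the other degrees modulo $\Z$. Note that $c_1(g)+ac_0(g)=y_2(gv_a)$.
\end{itemize}
In the last two cases, $\varphi_a$ fixes $\lambda_a$, and $\varphi_a^2$ is an element of $I^+$ on which all $c_i$ vanish. We put $K_a:=\langle\varphi_a\rangle I^+$ and $\tilde\lambda_X(\varphi_a):=\zeta$. In all cases we put
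\[
\pi_X^G:=\cInd_{K_a}^G\tilde\lambda_X .
\]

\begin{prop}\label{prop:ssc}
\begin{enumerate}
\item We have $I^1=K_a$ if $V_\an$ is wild, and $I^1=I^+$ otherwise.
\item The representation $\pi_X^G$ is irreducible and supercuspidal, and contains $\lambda_a|_{I^+}$ exactly once.
\item The map $X\mapsto\pi_X^G$ is a bijection from $\SSC(G)$ to the set of equivalence classes of simple supercuspidal representations.
\end{enumerate}
\end{prop}

\begin{proof}
We use the argument of \cite{GR}. Let $\mathcal{N}$ be the normalizer of $T$, so that $G=I^+\mathcal{N}I^+$. An element of $\mathcal{N}$ fixes $b$ if and only if it preserves $\deg$. The numbers $\pm b_i$ are distinct modulo $\Z$, except that $b_1\equiv-b_1$ in kind II. Hence the stabilizer $G_b$ of $\deg$ is $T_cI^+$ in kinds I and III, and $\langle\varphi_a\rangle T_cI^+$ in kind II, where $T_c$ is the maximal compact subgroup of $T$. Since $I^1$ is the kernel of the action of $G_b$ on $\gr V$, we get (1).

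Suppose that $g\in\mathcal{N}$ moves $b$. A positive combination of the $\alpha_i$ is constant, so $\alpha_i(gb)>r$ for some $i$. Then $U_{\alpha_i}\subset gI^{++}g^{-1}$. Thus only elements of $G_b$ can intertwine two affine generic characters.

Let $t\in T_c$ act by $t_i$ on $f_i$ and by $t_0$ on $V_\an$. Conjugation by $t$ multiplies $c_i$ by $t_{i+1}/t_i$ for $1\leq i<n$, and multiplies $c_n$ by $t_0/t_n$ or $(\Nr t_n)^{-1}$. We have $k^\times=k^{\times2}$, and $k_E^\times=k^\times\times k_E^1$ if $E/F$ is unramified. So $T_c$ is transitive on the tuples of nontrivial characters of $k_1,\dots,k_n$. The stabilizer of a tuple is $T_c\cap I^1$, multiplied by $Z_G$ for unramified $\U_N$, and it fixes $c_0$. Therefore every affine generic character is $G_b$-conjugate to a unique $\lambda_a$, and the intertwining of $\lambda_a$ is $K_a$. The $\tilde\lambda_X$ are all the extensions of $\lambda_a$ to $K_a$, and $K_a/I^+$ is cyclic. Mackey theory gives (2) and (3).
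\end{proof}

If $V_\an$ is wild, define a homomorphism $\kappa\colon G\to\Z/2\Z$ as follows. In the orthogonal case, $\kappa(g)$ is the valuation of the spinor norm of $g$. In the unitary case, $\kappa(g)=\val_Ex$, where $\det g=x/\bar x$. Then $\kappa(I^+)=0$ and $\kappa(\varphi_a)=1$. If $V_\an$ is not wild, read $\zeta^\kappa$ as $1$. In all cases,
\begin{equation}\label{eq:kappa}
\tilde\lambda_X=\lambda_a\zeta^\kappa\quad\text{on }I^1 .
\end{equation}
The element $\sigma_0$ normalizes $I^+$ and $K_a$ and fixes $\tilde\lambda_X$. Indeed, in kind I it lies in $1+\mfP_r$. For the unramified orthogonal group it acts by $z\mapsto-\bar z$ and commutes with $\varphi_a$.

\subsection{The case of $\GL_m$}
Let $m\geq2$, $\omega\in(k_D^\times)^\vee$, $a\in k_D^\times$ and $\zeta\in\C^\times$. The representation $\pi^{\GL_m}_{\omega,a,\zeta}$ of $\GL_m(D)$ is compactly induced from the character which equals
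\begin{itemize}
\item $\omega$ on the scalars $\mcO_D^\times$,
\item $\psi_{k_D}(g_{12}+\dots+g_{m-1,m}+a\varpi_D^{-1}g_{m1})$ on the standard pro-$2$ Iwahori subgroup,
\item $\zeta$ at $\left(\begin{smallmatrix}0&1_{m-1}\\a^{-1}\varpi_D&0\end{smallmatrix}\right)$.
\end{itemize}
Its central character takes the value $\zeta^m$ at $a^{-1}\varpi_D$. Its contragredient is $\pi^{\GL_m}_{\omega^{-1},a,\zeta^{-1}}$.

\begin{thm}[{\cite{BH,AL}}]\label{thm:GL}
The $L$-parameters of the representations $\pi^{\GL_m}_{\omega,a,\zeta}$ are exactly the irreducible $m$-dimensional representations of $W_D$ of Swan conductor one. For tame $\chi$,
\[
\gamma(s,\pi^{\GL_m}_{\omega,a,\zeta}\times\chi,\psi_D)=\zeta\,\chi(a^{-1}\varpi_D)\,q_D^{1/2-s}.
\]
\end{thm}

\section{The local classification theorem of Arthur and Mok}\label{sec:LLC}

Let $\pi$ be an irreducible tempered representation of $G$ with central character $\omega_\pi$. We regard its $L$-parameter $\phi$ as an $N$-dimensional representation of $W_D\times\SL_2(\C)$, using standard base change in the unitary case. We need the following facts from \cite{Art,Mok}.
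\begin{itemize}
\item In the orthogonal case, $\phi$ is orthogonal and $\det\phi=\mu$. In the unitary case, $\phi$ is conjugate self-dual and $\det\phi(x)=\omega_\pi(x/\bar x)$.
\item If $\pi$ is square-integrable, then $\phi$ is a multiplicity-free sum of (conjugate) self-dual irreducible representations. In particular, $\phi(W_D)$ is finite and the centralizer $S_\phi\subset\widehat G$ is a finite abelian $2$-group.
\item In that case the packet has $|S_\phi/\{\pm1\}|$ members. In the orthogonal case, a member is an orbit under $\mathrm{O}(V)$.
\end{itemize}

\begin{thm}[{\cite{BP1,BP2}}]\label{thm:FDC}
If $\pi$ is square-integrable, its formal degree is
\[
|S_\phi|^{-1}\,|\gamma(0,\Ad\circ\phi,\psi_F)|.
\]
The Haar measure is the one defined by $\psi_F$ and the invariant volume form of the Chevalley model of $G$ over $\overline F$.
\end{thm}

All we need about this measure is that open pro-$2$ subgroups have volume in $2^\Q$.

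Let $V'=De_0\oplus V\oplus Df_0$ be the space with one more hyperbolic plane, and $G'$ the corresponding group. It has the Levi subgroup $M=D^\times\times G$, where $D^\times$ acts on $f_0$ by scalars.

\begin{thm}\label{thm:Shahidi}
\begin{enumerate}
\item \textup{(\cite[Theorem 3.5]{Sha90} and \cite[Appendix A]{AGIKMS})} Take the generic character, the Haar measure and the Weyl group representative attached to $\psi_F$ and a splitting of $G'$. If $\pi$ is tempered and generic, the local coefficient of $\chi\boxtimes\pi$ is the product of $\gamma(0,\phi^\vee\otimes\chi,\psi_F\circ\Tr_{D/F})$ and a factor independent of $\pi$.
\item \textup{(\cite[Proposition 2.3.1]{Art})} Let $G$ be orthogonal and $\chi$ unitary. If the standard intertwining operator for $\chi|\cdot|^s\boxtimes\pi$ has a pole at $s=0$, then so does $L(s,\phi\otimes\chi)$.
\end{enumerate}
\end{thm}

\section{Local coefficients}\label{sec:LC}

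\subsection{An integral formula for the intertwining operator}
Let $P^-=MR^-$ be the stabilizer of $Df_0$ in $G'$. The opposite unipotent radical $R$ consists of the elements $u(v,t)$, for $v\in V$ and $t\in-Q(v)+\Lambda$, given by
\[
e_0\mapsto e_0,\qquad v'\mapsto v'-h(v',v)e_0\quad(v'\in V),\qquad f_0\mapsto f_0+v+te_0 .
\]
We use the Haar measure $dv\,dt$ on $R$. Here $dv$ is the product of the measures on the coordinates, and $dt$ is transported from $F$ to $\Lambda=F$ or $F\theta$. If $\Lambda=0$, we omit $dt$. Put $\rho=N/2$ in the orthogonal case and $\rho=(N+1)/2$ in the unitary case. Then $\delta_{P^-}^{1/2}=|\cdot|^\rho$ on $D^\times$.

Let $U$ be the maximal unipotent subgroup of $G$ attached to $\alpha_1,\dots,\alpha_n$. Define
\[
\psi_U(u):=\psi_E(z(uf_n))\prod_{i=1}^{n-1}\psi_D(y_{i+1}(uf_i)),
\]
with $\psi_F(x_n(uf_n))$ as the first factor if $V_\an=0$. The same rule for $G'$ gives a character $\psi_R$ of $R$. If $n\geq1$, then $\psi_R(u(v,t))=\psi_D(y_1(v))$. The element $\sigma_0$ fixes $\psi_U$, since $\psi_E$ is trivial on $F\theta$.

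Let $w\in G'$ act by $e_0\mapsto f_0$, $f_0\mapsto\eta e_0$, and by $\sigma_0$ on $V$. Let $\pi$ have a $\psi_U$-Whittaker functional $\ell$. For $f$ in the normalized induction $\Ind_{P^-}^{G'}(\chi\boxtimes\pi)$, put
\[
Af(g):=\int_Rf(uwg)\,du,\qquad \mcW(f):=\int_R\ell(f(u))\psi_R(u)^{-1}\,du .
\]
The second integral is taken over any sufficiently large compact open subgroup. The first converges when $|\chi|$ is a large power of $|\cdot|$. We compute in that range, and the resulting identities extend by rationality. Define $\Gamma(\pi,\chi)$ by
\[
\mcW(Af)=\Gamma(\pi,\chi)\,\mcW(f).
\]
This is the reciprocal of the local coefficient for our choices.

\begin{lem}\label{lem:A}
We have
\[
Af(g)=\int_R\chi(t)|t|^{-\rho}\,\pi(\sigma_0\sigma_{v,t})\,f\bigl(u(v,t)^{-1}g\bigr)\,dv\,dt .
\]
\end{lem}

\begin{proof}
For $t\neq0$, put $u=u(\sigma_0v/t,\eta/t)^{-1}$. Direct evaluation shows that $uw\,u(v,t)$ maps $f_0$ to $tf_0$, and maps $v'\in V$ into $\sigma_0\sigma_{v,t}v'+Df_0$. So it lies in $P^-$, with Levi component $(t,\sigma_0\sigma_{v,t})$. The change of variables in the open Bruhat cell gives $du=|t|^{-2\rho}dv\,dt$.
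\end{proof}

The \textit{rescaling} $(v,t)\mapsto(cv,c\bar ct)$, for $c\in D^\times$, preserves both $\sigma_{v,t}$ and $|t|^{-\rho}dv\,dt$.

\subsection{Normalization}
When $\chi$ is a character of $E^\times$, we also write $\chi$ for its restriction to $F^\times$ inside $Z_F$.

\begin{prop}\label{prop:norm}
There is an element $g_V\in Z_G$ such that, for every tempered $\psi_U$-generic $\pi$ and every tame $\chi$,
\[
\Gamma(\pi,\chi)\,\gamma(0,\phi^\vee\otimes\chi,\psi_D)=\omega_\pi(g_V)\,C(\chi),
\]
where
\[
C(\chi)=\begin{cases}
\gamma(0,\chi\mu,\psi_F)&\text{for ramified }\SO^\mu_{2n+2},\\
-1&\text{for unramified }\SO^\mu_{2n+2},\\
(-1)^NZ_F(\chi\mu^N)&\text{for unramified }\U_N,\\
q^{1/2}&\text{for ramified }\U_{2n+1},\\
Z_F(\chi)&\text{for ramified }\U_{2n}.
\end{cases}
\]
\end{prop}

\begin{proof}
Our generic character comes from a splitting. Both $w$ and the representative attached to that splitting preserve $\psi_U$, so they differ by a central element of $M$. Replacing $\psi_F\circ\Tr_{D/F}$ by $\psi_D$ multiplies the $\gamma$-factor by a constant and by the value of $\det(\phi^\vee\otimes\chi)$ at a fixed element. So Theorem \ref{thm:Shahidi} (1) gives the identity with some $g_V$ and $C(\chi)$ independent of $\pi$.

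To find $C(\chi)$, let $\pi$ be induced from unitary unramified characters $\chi_1,\dots,\chi_n$ in general position and the trivial character of $E^1$. Then $\omega_\pi=\one$ and $\phi=\phi_\an\oplus\bigoplus_i(\chi_i\oplus\chi_i^{-1})$. Here $\phi_\an$ is $\one\oplus\mu$, $\one$ or $0$ for $\SO^\mu_{2n+2}$, $\U_{2n+1}$ or $\U_{2n}$, respectively.

We have the reduced expression $w=w_0\cdots w_{n-1}w_nw_{n-1}\cdots w_0$. For $i<n$ the element $w_i$ exchanges $(e_i,f_i)$ and $(e_{i+1},f_{i+1})$, and $w_n$ is the analogue of $w$ for $De_n\oplus V_\an\oplus Df_n$. The local coefficient factors accordingly \cite[Proposition 3.2.1]{Sha81}. The $2n$ factors from $\GL_2(D)$ contribute $\prod_iZ_D(\chi\chi_i)Z_D(\chi\chi_i^{-1})$ to $\Gamma$. No signs occur, because tame characters are trivial at $-1$. No conjugates occur, because $Z_E$ is Galois invariant on tame characters by \eqref{eq:Z}. Therefore
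\[
C(\chi)=\Gamma_\an(\chi)\,\gamma(0,\phi_\an\otimes\chi,\psi_D),
\]
where $\Gamma_\an$ is $\Gamma$ for $V=V_\an$ and the trivial representation.

By Lemma \ref{lem:A}, $\Gamma_\an(\chi)$ is the limit of the integrals of $\chi(t)|t|^{-\rho}\psi_R(u(v,t))^{-1}$ over the subgroups $\{\val t\geq-j\}$ as $j\to\infty$. For $V_\an=0$ this is $Z_F(\chi)$. In the orthogonal case it is $Z_E(\chi\circ\Nr)$.

In the odd unitary case, let $|\chi|=|\cdot|^{s}$ with $0<s<\frac12$. Rescaling by $1+\mfp_E$ shows that the part $z\notin\mcO_E$ contributes zero. Substituting $t=\Nr(z)(c\theta-\beta)$, we get
\[
\Gamma_\an(\chi)=Z_E(\chi\circ\Nr)\,B,\qquad B:=\int_F\chi(\beta-c\theta)\,|\beta-c\theta|^{-1}dc .
\]
The integral \eqref{eq:Z} for $Z_E(\chi)$ is unchanged if $\mcO_E$ is enlarged to $\mcO_F\beta+F\theta$. Indeed, on the added part $\chi|\cdot|^{-1}$ is independent of the $\beta$-coordinate, and $\psi_F$ has integral zero over $\mcO_F$. Substituting $x=c'(\beta-c\theta)$, we get $Z_E(\chi)=q_E^{1/2}q^{-1}Z_F(\chi)B$. Hence
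\[
C(\chi)=q\,q_E^{-1/2}\,Z_E(\chi\circ\Nr)/Z_F(\chi).
\]
Lemma \ref{lem:Gauss} now gives the stated values in all cases.
\end{proof}

\section{Gamma factors of simple supercuspidal representations}\label{sec:gamma}

From now on $\pi=\pi_X^G$, $K=K_a$, $\tilde\lambda=\tilde\lambda_X$, and $\phi$ is the $L$-parameter of $\pi$. Let $\mfv\in\pi$ be the function which equals $\tilde\lambda$ on $K$ and vanishes elsewhere. The characters $\tilde\lambda$ and $\psi_U$ agree on $U\cap K=U\cap I^+$. So integration over $U$ against $\psi_U^{-1}$ is a Whittaker functional $\ell$ on $\pi$, and we normalize it by $\ell(\mfv)=1$.

\begin{thm}\label{thm:gamma}
For tame $\chi$, the factor $\gamma(0,\phi^\vee\otimes\chi,\psi_D)$ equals $\omega_\pi(g_V)$ times
\[
\begin{cases}
q^{1/2}\chi(\Nr\varpi_a)\,\gamma(0,\chi\mu,\psi_F)&\text{for ramified }\SO^\mu_{2n+2},\\
-\zeta q^{1/2}\chi(\varpi_a)\,\gamma(0,\chi\nu_\zeta,\psi_F)&\text{for unramified }\SO^\mu_{2n+2},\\
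(-1)^{N-1}q\,\chi(\varpi_a)&\text{for unramified }\U_N,\\
q^{1/2}\chi(\varpi_a)&\text{for ramified }\U_{2n+1},\\
\zeta q^{1/2}\chi(\varpi_a)&\text{for ramified }\U_{2n}.
\end{cases}
\]
\end{thm}

This follows from Proposition \ref{prop:norm} and the formulas \eqref{eq:G1}--\eqref{eq:G5} for $\Gamma(\pi,\chi)$ proved below.

\subsection{An explicit section}
Extend $\deg$ to $V'$ by $\deg e_0=-\deg f_0=b_1+r$, and put $J:=G'\cap(1+\mfP_r)$. The formulas for $\lambda_a$ and $\kappa$ make sense on $J$, and
\[
\lambda'(g):=\psi_D(y_1(gf_0))\,\lambda_a(g)\,\zeta^{\kappa(g)}
\]
is a character of $J$. It is trivial on $R^-\cap J$, and it equals $\psi_R$ on
\[
R\cap J=\{u(v,t)\mid\deg v\geq-b_1,\ \val t\geq-2b_1-r\}.
\]
An element $u\in R$ lies in $J$ if and only if $uf_0$ has leading term $f_0$. In particular $R\cap P^-J=R\cap J$.

Let $\chi$ be tame. By \eqref{eq:kappa}, there is a section $f$ supported on $P^-J$ with $f(j)=\lambda'(j)\mfv$ for $j\in J$. It satisfies $\mcW(f)=\vol(R\cap J)$. In kind I we also put $v_1:=\bar\varpi_a^{-1}\in V_\an$ and $u_1:=u(v_1,-Q(v_1))$. Note that $u_1^2\in J$.

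\begin{lem}\label{lem:support}
Let $u\in R$ with $Af(u)\neq0$. Then either $u\in R\cap J$, or $G$ is of kind I and $u\in u_1(R\cap J)$.
\end{lem}

\begin{proof}
Let $\xi$ span the isotropic line $Du^{-1}f_0$. The group $R_\xi:=u^{-1}R^-u$ consists of the maps
\[
T_{v,t}(v')=v'+\eta^{-1}h(v',\xi)(v+t\xi)-h(v',v)\xi,
\]
where $v\in V'$, $h(v,\xi)=0$ and $t+Q(v)\in\Lambda$. The function $Af$ is left $R^-$-invariant and transforms by $\lambda'$ on the right. So $\lambda'$ is trivial on $R_\xi\cap J$.

Suppose that $\xi$ involves some $e_i$ or $f_i$. Then there is $\xi^*$ with $h(\xi^*,\xi)=1$ and $\deg\xi^*=-\deg\xi$. Given $v_0$ with $\deg v_0\geq r-\deg\xi$, put $v=v_0-h(v_0,\xi)\xi^*$. The integer $\val h(v_0,\xi)$ is at least $r$, hence at least $1>r$. So $\deg(v-v_0)>r-\deg\xi$. As $\eta\equiv-1\equiv1$, the element $T:=T_{v,-Q(v)}$ lies in $R_\xi\cap J$ and satisfies
\begin{equation}\label{eq:T}
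T-1\equiv h(\,\cdot\,,\xi)\,v_0+h(\,\cdot\,,v_0)\,\xi\pmod{\mfP_{2r}}.
\end{equation}
Also $\zeta^{\kappa(T)}=1$, because $T$ is unipotent. There are three cases.

\textit{(a) $\xi$ involves $f_i$ for some $i\geq1$.} Normalize $y_i(\xi)=1$, and take $v_0=ce_{i-1}$ with $c\in\mcO_D$. The only entry of \eqref{eq:T} seen by $\lambda'$ is $y_i(Tf_{i-1})$. So $\lambda'(T)=\psi_D(\bar c)$, which is a contradiction for suitable $c$.

\textit{(b) Case (a) fails, and $\xi$ involves $e_i$ for some $i\geq0$.} This $i$ is unique, and we normalize $x_i(\xi)=1$. If $i<n$, take $v_0=cf_{i+1}$ with $c\in\mcO_D$. If $i=n$ and $V_\an=E$, take $v_0=c\in\mcO_E\subset V_\an$. If $i=n$ and $V_\an=0$, take $T=T_{0,c}$ with $c\in\mcO_F$ instead. Each time, the entry of $Tf_i$ seen by $\lambda'$ is congruent to $c$. The second term of \eqref{eq:T} can only contribute to $c_0$, and only when $i=0$. Since (a) fails, it does so only in kind I.

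So we get a contradiction unless $G$ is of kind I and $i=0$. In that case $\lambda'(T)=\psi_k(c(1+z(\xi)/\varpi_a))$. Hence $z(\xi)\in\varpi_a(1+\mfp_E)$, and isotropy gives $y_0(\xi)\in\Nr(\varpi_a)(1+\mfp_F)$. Thus $u^{-1}f_0$ and $u_1f_0$ have the same leading term, which means that $u\in u_1(R\cap J)$.

\textit{(c) Neither (a) nor (b) holds.} Then $z(\xi)$ does not contribute to the leading term of $\xi$. Otherwise $Q(\xi)$ would lie in $Q(z(\xi))(1+\mfp_D)$, which does not meet $\Lambda$. So $u^{-1}f_0$ has leading term $f_0$, and $u\in J$.
\end{proof}

\begin{cor}\label{cor:integral}
We have $\Gamma(\pi,\chi)=\Gamma^0+\ell(Af(u_1))$ in kind I, and $\Gamma(\pi,\chi)=\Gamma^0$ otherwise, where
\[
\Gamma^0:=\int_{u(v,t)\in J,\ \sigma_0\sigma_{v,t}\in K}\chi(t)|t|^{-\rho}\,\tilde\lambda(\sigma_0\sigma_{v,t})\,\psi_D(y_1)\,dv\,dt .
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:support} and $\psi_R(u_1)=1$, it suffices to show that $\ell(Af(1))=\Gamma^0$. As $\sigma_0$ fixes $\lambda_a$, the vector $Af(1)$ transforms by $\lambda_a$ under $I^+$. So it is a multiple of $\mfv$, by Proposition \ref{prop:ssc}. We find the multiple by evaluating the formula of Lemma \ref{lem:A}, as a function on $G$, at the identity. Note that $\psi_D=\psi_D^{-1}$ on $\mcO_D$.
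\end{proof}

\subsection{Quasi-reflections in the inducing subgroup}

\begin{lem}\label{lem:regions}
We have $\sigma_0\sigma_{v,t}\in K$ exactly in the following disjoint cases.
\begin{itemize}
\item[(i)] $G$ is unitary and $\val t<2\deg v$.
\item[(ii)] $\val t=2\deg v$ and $\deg z<\deg(v-z)$, and either $V_\an$ is wild, or $G$ is unramified orthogonal and $z\in F^\times(1+\mfp_E)$.
\item[(iii)] $G$ is of kind II, $\val t=2\deg v$, and $v$ has the same leading term as $y_1v_a$.
\end{itemize}
The element lies in $I^1$ in cases \textup{(i)} and \textup{(ii)}, and in $\varphi_aI^1$ in case \textup{(iii)}.
\end{lem}

\begin{proof}
If $\val t<2\deg v$, then $t\neq-Q(v)$, so $G$ is unitary, and $\sigma_{v,t}\in I^1$. Assume now that $\val t\geq2\deg v$.

Suppose that $v$ involves some $e_i$ or $f_i$. Then $\sigma_{v,t}-1$ has degree exactly $2\deg v-\val t$, so membership in $K$ forces $\val t=2\deg v$. Thus $\deg v\in\frac12\Z$, which happens only in kind II, with the leading term of $v$ in the plane spanned by $e_1$ and $f_1$. On $\gr V$, the map $\sigma_{v,t}-1$ is nonzero, with image spanned by that leading term. So $\sigma_0\sigma_{v,t}\notin I^1$, and it lies in $\varphi_aI^1$ only in case (iii). Conversely, in case (iii) we have $t\in-Q(v)(1+\mfp_D)$, because $\val t$ is odd and nonzero elements of $\Lambda$ have even valuation. So $\sigma_{v,t}$ and $\sigma_{v_a}$ agree on $\gr V$.

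Suppose next that $\deg z<\deg(v-z)$. Then $Q(v)\in Q(z)(1+\mfp_D)$, which forces $\val t=2\deg v$. If $V_\an$ is wild, the strict inequality for $h$ on $V_\an$ gives $\sigma_{v,t}\in1+\mfP_r$. Otherwise $\sigma_{v,t}$ acts on $\gr V$ by a nontrivial quasi-reflection of $\gr V_\an$. For unramified $\U_N$ this is not a scalar, so $\sigma_{v,t}\notin K$. For the unramified orthogonal group, $\sigma_0\sigma_{v,t}\in K$ if and only if this reflection is the one induced by $\sigma_0$. That is the condition on $z$ in (ii).
\end{proof}

In region (i) we write $t=t_0-Q(v)$ with $t_0\in\Lambda$. The region is then given by $\deg v>\frac12\val t_0$, and $t\in t_0(1+\mfp_E)$. We will also use that $\psi_D(y_1)=1$ whenever $\deg v>-b_1$.

\subsection{The case of ramified $\SO_{2n+2}^\mu$}\label{subsec:SOram}
Only region (ii) occurs, and there $\tilde\lambda(\sigma_0\sigma_v)=\zeta^{1+\val Q(v)}\lambda_a(\sigma_v)$. After rescaling we have $\val_Ez\in\{0,1\}$. The region and the character are then as follows:
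\begin{equation}\label{eq:shells}
\begin{aligned}
\val_Ez=0:&\quad x_i\in\mcO_F,\ y_i\in\mfp_F,&\lambda_a(\sigma_v)&=\psi_k(x_n/\bar z);\\
\val_Ez=1:&\quad x_i\in\mfp_F,\ y_i\in\mfp_F,&\lambda_a(\sigma_v)&=\psi_k\bigl(y_1/(\bar z\varpi_a)\bigr).
\end{aligned}
\end{equation}
In $\Gamma^0$ we have $z\in\mcO_E$, so $\psi_F(y_1)=1$, and $\chi(t)|t|^{-\rho}$ depends only on $z$. Integrating over $x_n$ or $y_1$, we get $\Gamma^0=0$.

By Lemma \ref{lem:A}, $Af(u_1)$ is the integral of $\chi(t)|t|^{-\rho}\psi_F(y_1)\pi(\sigma_0\sigma_v)\mfv$ over the set where $x_i,y_i\in\mcO_F$ and $z\in v_1+\mcO_E$. This set has volume $q^{n+1/2}$ and lies in region (ii). On it, $t\in\Nr(\varpi_a)^{-1}(1+\mfp_F)$. Rescaling the second line of \eqref{eq:shells} gives $\tilde\lambda(\sigma_0\sigma_v)=\psi_k(y_1)$, which cancels $\psi_F(y_1)$. As $\rho=n+1$,
\begin{equation}\label{eq:G1}
\Gamma(\pi,\chi)=q^{-1/2}\chi(\Nr\varpi_a)^{-1}.
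\end{equation}

\subsection{The cases of unramified $\SO_{2n+2}^\mu$ and ramified $\U_{2n}$}\label{subsec:II}
We begin with region (iii). There $u(v,t)\in J$ means $y_1\in\mcO_D$, and $\chi(t)=\chi(y_1\bar y_1/\varpi_a)$.

Rescale so that $y_1$ is a unit. Then $x_1$ ranges over $y_1\varpi_a^{-1}+\mcO_D$, and the coordinates other than $x_1,y_1$ range over all integral values. In the unitary case $t$ ranges over $-Q(v)+\mcO_F$. For fixed $y_1$, the integral of $|t|^{-\rho}$ over this set is $q^{-1/2}$ for both groups.

We have $\tilde\lambda(\sigma_0\sigma_{v,t})=\zeta\lambda_a(g)$ with $g=\sigma_{v_a}^{-1}\sigma_{v,t}$. The value $\lambda_a(g)$ is determined by $y_2(gv_a)$ and $c_2(g),\dots,c_n(g)$. These entries are the same for $g$ and $\sigma_{v,t}$, since $\sigma_{v_a}$ changes only the coordinates $x_1,y_1$. Each is $t^{-1}\in\mfp_D$ times an integer, because $h(v_a,v)$ and $h(f_i,v)$ for $i\geq2$ are integral. So $\lambda_a(g)=1$. By \eqref{eq:Z}, region (iii) contributes
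\[
\zeta q^{-1/2}\chi(\varpi_a)^{-1}Z_D\bigl(y\mapsto\chi(y\bar y)\bigr).
\]

For ramified $\U_{2n}$, it remains to treat region (i). Rescale to $\val t_0=0$. Then $x_i\in\mcO_E$, $y_i\in\mfp_E$ and $\lambda_a(\sigma_{v,t})=\psi_k(x_n^2/t_0)$. This is a nontrivial additive character of $x_n$, so the contribution is zero. By Lemma \ref{lem:Gauss},
\begin{equation}\label{eq:G2}
\Gamma(\pi,\chi)=\zeta q^{-1/2}\chi(\varpi_a)^{-1}Z_F(\chi).
\end{equation}

For unramified $\SO^\mu_{2n+2}$, it remains to treat region (ii), where $\deg v\in\Z_{\geq0}$. The part with $\deg v=0$ is given by $x_i\in\mcO_F$, $y_i\in\mfp_F$ and $z\in k^\times+\mfp_E$. It has volume $1-q^{-1}$. On it, the residue of $c_n(\sigma_0\sigma_v)$ lies in $k\subset\ker\psi_{k_E}$, and the other $c_i$ have residue zero. So $\tilde\lambda=1$. Hence region (ii) contributes $0$ if $\chi$ is ramified, and $(1-q^{-1})/(1-Y^2)$ if $\chi$ is unramified, where $Y=\zeta\chi(\varpi_F)$. In the unramified case the total is
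\[
\frac{1-q^{-1}}{1-Y^2}+\frac{Y^2-q^{-1}}{Y(1-Y^2)}=\frac{Y-q^{-1}}{Y(1-Y)} .
\]
In the ramified case, $Z_F(\chi^2)=Z_F(\chi\nu_\zeta)$ by Lemma \ref{lem:Gauss}. So in both cases
\begin{equation}\label{eq:G3}
\Gamma(\pi,\chi)=\zeta q^{-1/2}\chi(\varpi_a)^{-1}Z_F(\chi\nu_\zeta).
\end{equation}

\subsection{The case of unramified $\U_N$}
Only region (i) occurs, and $u(v,t)\in J$ means $\val t_0\geq-1$. Up to rescaling there are two cases.
\begin{itemize}
\item If $\val t_0=-1$, then $v$ ranges over $\mcO_E^N$, which has volume $q^N$. We have $\tilde\lambda(\sigma_{v,t})=\psi_k(\Nr(y_1)/(\varpi_at_0))$.
\item If $\val t_0=0$, then $x_i\in\mcO_E$ and $y_i,z\in\mfp_E$. For even $N$, the volume is $1$ and $\tilde\lambda(\sigma_{v,t})=\psi_k(\Nr(x_n)/t_0)$. For odd $N$, the volume is $q^{-1}$ and $\tilde\lambda(\sigma_{v,t})=1$.
\end{itemize}
For $c\in k^\times$, the mean of $\psi_k(\Nr(y)/c)$ over $y\in k_E$ is $-q^{-1}$. Replacing $y$ by $y+c$ shows that the mean of $\psi_k(\Nr(y)/c+\Tr y)$ is $-q^{-1}\psi_k(c)$. The factor $\psi_E(y_1)$ is trivial unless $\val t_0=-1$. So, whenever $\val t_0\geq-1$,
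\[
|t_0|_F^{-N}\int\tilde\lambda(\sigma_{v,t})\psi_E(y_1)\,dv=-q^{-1}\mu^N(\varpi_at_0)\,\psi_F(\varpi_at_0).
\]
Since $|t|^{-\rho}=|t_0|_F^{-N-1}$, integration over $t_0$ gives
\begin{equation}\label{eq:G4}
\Gamma(\pi,\chi)=-q^{-1}\chi(\varpi_a)^{-1}Z_F(\chi\mu^N).
\end{equation}

\subsection{The case of ramified $\U_{2n+1}$}
We have $\det\sigma_{v,t}=-\eta\bar t/t$, so $\kappa(\sigma_{v,t})=1+\val t$.

In region (ii), rescale to $\val z=0$. Then $x_i\in\mcO_E$, $y_i\in\mfp_E$ and $t\in\Nr(z)(1+\mfp_E)$, and $\lambda_a(\sigma_{v,t})=\psi_k(x_n/z)$. The integral over $x_n$ vanishes.

In region (i), $\val t_0$ is odd and at least $-1$. After rescaling to $\val t_0=-1$, the vector $v$ ranges over $\mcO_E^N$ and $\tilde\lambda(\sigma_{v,t})=\psi_k(y_1^2/(\varpi_at_0))$. This is a nontrivial additive character of $y_1$, so the integral vanishes unless $\psi_E(y_1)$ cancels it. That happens exactly when the original $t_0$ lies in $\varpi_a^{-1}(1+\mfp_E)$. These $t_0$ form a coset of $\mcO_F\theta$ in $\Lambda$, of volume $q^{1/2}$. Hence
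\begin{equation}\label{eq:G5}
\Gamma(\pi,\chi)=q^{N/2}\,q^{1/2}\,q^{-(N+1)/2}\chi(\varpi_a)^{-1}=\chi(\varpi_a)^{-1}.
\end{equation}

\subsection{The case of ramified $\U_2$}\label{subsec:U2}
Here $\alpha_0=2-2\varepsilon_1$, $r=1$ and $b_1=\frac12$. We put
\[
c_0(g):=y_1(ge_1)/\varpi_F,\qquad\lambda_a:=\psi_k(c_1+a^2c_0),
\]
and otherwise follow the definitions for kind II. The element $\varphi_a$ exchanges $c_1$ and $a^2c_0$. These two have the same residue at $\varphi_a^2$, so $\lambda_a(\varphi_a^2)=1$. Only two arguments above need to be changed.

In Lemma \ref{lem:support}, the element \eqref{eq:T} is now available only when the leading terms of $v_0$ and $\xi$ are orthogonal. On it $c_0$ and $c_1$ vanish, since the two terms of \eqref{eq:T} contribute equally. So, on leading terms, the linear form $v_0\mapsto x_0(\xi)y_1(v_0)+y_1(\xi)x_0(v_0)$ is a multiple of $h(v_0,\xi)$. The coefficients of $y_0(v_0)$ and $x_1(v_0)$ in $h(v_0,\xi)$ are $x_0(\xi)$ and $y_1(\xi)$. Whether or not the multiple is zero, it follows that $\xi$ involves neither $e_0$ nor $f_1$. The elements $T_{0,c}$ exclude $e_1$ as before. So the lemma holds.

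In region (iii), rescale to $y_1=1$, and put $\Delta=\sigma_{v,t}-\sigma_{v_a}\in\mfP_1$. Since $\sigma_{v_a}$ exchanges $f_1$ and $\varpi_a^{-1}e_1$ on $\gr V$, we have
\[
\lambda_a(\sigma_{v_a}^{-1}\sigma_{v,t})=\psi_k(\tr(\Delta)/\varpi_a).
\]
Now $\tr\sigma_{v,t}=2+(x_1-\bar x_1)/t$. Modulo $\mfp_E^2$, this is independent of $x_1\in\varpi_a^{-1}+\mcO_E$ and $t\in-x_1+\mcO_F$. So the value is again $1$.

In region (i), the character acquires a factor depending only on $y_1$ and $t_0$, and the integral over $x_1$ still vanishes. So \eqref{eq:G2} holds for $\U_2$. This completes the proof of Theorem \ref{thm:gamma}.

\section{Simple supercuspidal $L$-packets and their endoscopic lifts}\label{sec:packet}

\subsection{The wild character in the ramified orthogonal case}

\begin{prop}\label{prop:pole}
If $G$ is a ramified $\SO_{2n+2}^\mu$, then $\phi$ contains $\mu\nu_\zeta$.
\end{prop}

\begin{proof}
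Take $\chi=\mu\nu_\zeta|\cdot|^s$. Let $f_s$ be the section supported on $P^-(R\cap J)$ which equals $\mfv$ on $R\cap J$. It is holomorphic in $s$. By Lemma \ref{lem:A} and Section \ref{subsec:SOram}, the function $Af_s(1)\in\pi$ takes at the identity the value
\[
\mu(-1)\zeta\int\mu\Bigl(1+\frac{\sum_ix_iy_i}{\Nr z}\Bigr)\lambda_a(\sigma_v)\,|\Nr z|^{s-\rho}\,dv .
\]
The integral is over the part of region (ii) where $z\in\mcO_E$. By rescaling, it equals
\[
\frac{B_0+B_1q^{-s}}{1-q^{-2s}},
\]
where $B_j$ is the integral over $\val_Ez=j$ at $s=0$.

We claim that $B_0,B_1>0$. Let $d\geq2$ be the conductor exponent of $\mu$. The mean of $\mu(1+x)$ over an ideal $\mathfrak{a}\subset\mfp_F$ is $1$ if $\mathfrak{a}\subset\mfp_F^d$, and $0$ otherwise. We use \eqref{eq:shells}. In $B_0$, integrate first over the $y_i$. This leaves only those $x$ with all $x_i\in\mfp_F^{d-1}$, and for these $\lambda_a(\sigma_v)=1$. In $B_1$, integrate first over the $x_i$. This leaves only those $y$ with all $y_i\in\mfp_F^d$, and again $\lambda_a(\sigma_v)=1$. This proves the claim.

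So $A$ has a pole at $s=0$. By Theorem \ref{thm:Shahidi} (2), so does $L(s,\phi\otimes\mu\nu_\zeta)$.
\end{proof}

\subsection{A consequence of the formal degree formula}
Let $\Ad_0$ be the adjoint representation of ${}^LG$ on the derived Lie algebra of $\widehat G$, which is $\mathfrak{so}_N$ or $\mathfrak{sl}_N$. Below, $\Ad_0\circ\phi$ is a representation of $W_F\times\SL_2(\C)$.

\begin{prop}\label{prop:inv}
The representation $\Ad_0\circ\phi$ has no nonzero $I_F$-fixed vector.
\end{prop}

\begin{proof}
The formal degree of $\pi$ is $\vol(K)^{-1}$. It lies in $(q+1)^{-1}2^\Q$ for unramified $\U_N$, and in $2^\Q$ otherwise. In the orthogonal case $\Ad=\Ad_0$. In the unitary case $\Ad=\Ad_0\oplus\mu$, and $|\gamma(0,\mu,\psi_F)|$ lies in $(q+1)^{-1}2^\Q$ or $2^\Q$ according as $\mu$ is unramified or not. The absolute value of the $\varepsilon$-factor lies in $2^\Q$. So Theorem \ref{thm:FDC} gives
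\[
\bigl|L(1,\Ad_0\circ\phi)/L(0,\Ad_0\circ\phi)\bigr|\in2^\Q .
\]
Write $L(s,\Ad_0\circ\phi)=\prod_{j=1}^l(1-\xi_jq^{-s-m_j})^{-1}$, with roots of unity $\xi_j$ and $m_j\in\frac12\Z_{\geq0}$. We must show that $l=0$. Put
\[
P_0=\prod_j(q^{m_j}-\xi_j),\qquad P_1=\prod_j(q^{m_j+1}-\xi_j).
\]
These are integers of a cyclotomic field, and $|P_0/P_1|\in2^\Q$. So a positive power of $P_0\overline{P_0}/P_1\overline{P_1}$ is an integral power of $2$, the bar denoting complex conjugation here. Let $n_0,n_1$ be the absolute values of the norms of $P_0,P_1$ to $\Q$. Then $n_0/n_1\in2^\Z$.

Each factor of $P_1$ is a unit at the primes above $2$. So $n_1$ is odd, and hence $n_0\geq n_1$. On the other hand, $|x-\xi|<|qx-\xi|$ for every root of unity $\xi$ and every real $x$ with $|x|\geq1$. Applying this to all conjugates gives $n_0<n_1$ unless $l=0$.
\end{proof}

\begin{cor}\label{cor:notame}
The parameter $\phi$ is trivial on $\SL_2(\C)$. It has no tamely ramified irreducible constituent of dimension greater than one.
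\end{cor}

\begin{proof}
The image of $\mathfrak{sl}_2$ is fixed by $I_F$, so it is zero.

Suppose that $\tau$ is a tame irreducible constituent with $\dim\tau>1$. Then $\tau|_{I_D}$ is a sum of distinct characters, permuted transitively by Frobenius. For unramified $\U_N$, this makes $\phi|_{I_E}$ reducible. As $I_E=I_F$, this contradicts Proposition \ref{prop:inv}.

In the other cases, let $\vartheta$ be one of these characters. It is nontrivial and of odd order, so $\vartheta\neq\vartheta^{-1}$. It is fixed under conjugation by $I_F$, because $I_D$ and $I_F$ have the same tame quotient, which is abelian. In the unitary case, use an element of $I_F\smallsetminus I_E$ to define conjugate duality. The bilinear form expressing the (conjugate) self-duality of $\phi$ then pairs the $\vartheta$-isotypic subspace with the $\vartheta^{-1}$-isotypic subspace.

Let $H$ be the difference of the projectors onto these two subspaces. It is nonzero and traceless, commutes with $\phi(I_D)$, and is the negative of its own adjoint. In the orthogonal case, this says that $H\in\mathfrak{so}_N$. In the unitary case, it says that $H$ is also fixed by the chosen element of $I_F\smallsetminus I_E$. In both cases this contradicts Proposition \ref{prop:inv}.
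\end{proof}

\begin{lem}\label{lem:recog}
Let $\phi_0$ be a summand of $\phi$ of dimension $m\geq2$. Suppose that there are $c\in\C^\times$ and $a'\in k^\times$ such that
\[
\gamma(0,\phi_0^\vee\otimes\chi,\psi_D)=c\,q_D^{1/2}\chi(a'^{-1}\varpi_D)
\]
for all tame $\chi$. Then $\phi_0$ is the $L$-parameter of $\pi^{\GL_m}_{\omega',a',c^{-1}}$, where $\omega'$ is the restriction of $\det\phi_0$ to $k_D^\times$.
\end{lem}

\begin{proof}
Replacing $\chi$ by $\chi|\cdot|^s$, we see that $\gamma(s,\phi_0^\vee\otimes\chi,\psi_D)$ is a nonzero constant times $q_D^{-s}$. For unitary $\chi$, the two $L$-factors in it have their poles on the lines $\operatorname{Re}s=0$ and $\operatorname{Re}s=1$. So both are trivial, and $\phi_0$ contains no tame character.

Since $\psi_D$ has level one and $\phi_0$ has no inertia invariants, the exponent of $q_D^{-s}$ in the $\varepsilon$-factor is the Swan conductor. So this conductor is one. Exactly one irreducible constituent of $\phi_0$ is therefore wild, and by Corollary \ref{cor:notame} there are no others. Now apply Theorem \ref{thm:GL} to $\phi_0^\vee$, and take contragredients.
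\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Unramified $\SO_{2n+2}^\mu$.}
Here $-1\in T^+$, so $\omega_\pi=\one$. By Theorem \ref{thm:gamma}, $\gamma(s,\phi\otimes\nu_\zeta,\psi_F)$ vanishes at $s=0$. Hence $\phi=\phi_0\oplus\nu_\zeta$, and $\det\phi_0=\mu\nu_\zeta$ is unramified. Lemma \ref{lem:recog} applies to $\phi_0$ with $a'=a$ and $c=-\zeta$.

\textit{Ramified $\SO_{2n+2}^\mu$.}
By Proposition \ref{prop:pole}, $\phi=\phi_0\oplus\mu\nu_\zeta$, and so $\det\phi_0=\nu_\zeta$. The characters $\chi\mu$, for tame $\chi$, are all ramified with the same conductor. So $\gamma(0,\chi\mu\nu_\zeta,\psi_F)/\gamma(0,\chi\mu,\psi_F)$ is a sign independent of $\chi$. Also $\Nr\varpi_a=a^{-2}\varpi_F$. By Theorem \ref{thm:gamma}, Lemma \ref{lem:recog} applies to $\phi_0$ with $a'=a^2$ and some $c\in\{\pm1\}$. Comparing central characters gives $c=c^{2n+1}=\zeta$.

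\textit{Unramified $\U_N$.}
Lemma \ref{lem:recog} applies to $\phi$ with $a'=a$, $\omega'=\omega_E$ and $c=(-1)^{N-1}\omega_\pi(g_V)$. Galois conjugation preserves the last label of $\pi^{\GL_N}_{\omega_E,a,c^{-1}}$, and taking the contragredient inverts it. As $\phi$ is conjugate self-dual, $c^2=1$. The order of $\omega_\pi$ divides the odd number $q+1$, so $\omega_\pi(g_V)=1$.

\textit{Ramified $\U_N$.}
Lemma \ref{lem:recog} applies to $\phi$ with $a'=a$. We have $\omega'=\one$, because $\det\phi$ is trivial on $F^\times$. If $N$ is even, then $Z_G\subset T^+$, so $\omega_\pi=\one$ and $c=\zeta$. If $N$ is odd, then $c=\omega_\pi(g_V)$ is a sign, and
\[
c=c^N=\det\phi(\varpi_a)=\omega_\pi(\varpi_E/\bar\varpi_E)=\zeta .
\]

It remains to determine the packets. In the unitary cases $\phi$ is irreducible. In the orthogonal cases it is the sum of two irreducible representations of odd dimension. So $S_\phi=\{\pm1\}$ in all cases, and the packet has one member. In the orthogonal cases this member is the $\mathrm{O}(V)$-orbit of $\pi$. The orbit is $\{\pi\}$, because $\sigma_0$ fixes $(K,\tilde\lambda)$.
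\end{proof}

\appendix
\section{Gauss sums}

Let $\chi$ be a tame character of $D^\times$. By Tate's local functional equation,
\begin{equation}\label{eq:Z}
Z_D(\chi)=\int_{\mcO_D}\chi(x)\psi_D(x)\,\frac{dx}{|x|_D}
\end{equation}
whenever the integral converges. If $\chi$ is unramified and $Y=\chi(\varpi_D)$, this equals $q_D^{1/2}(Y-q_D^{-1})/(1-Y)$. If $\chi$ is ramified, it equals $q_D^{-1/2}\sum_{x\in k_D^\times}\chi(x)\psi_{k_D}(x)$.

\begin{lem}\label{lem:Gauss}
Let $\chi$ be a tame character of $F^\times$.
\begin{enumerate}
\item If $\chi$ is ramified, then $Z_F(\chi^2)=Z_F(\chi)=Z_F(\chi\nu_{-1})$.
\item If $E/F$ is ramified, then $Z_E(\chi\circ\Nr)=Z_F(\chi)$.
\item If $E/F$ is unramified, then $Z_E(\chi\circ\Nr)=-Z_F(\chi)Z_F(\chi\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
For unramified $\chi$, (2) and (3) follow from the explicit formula. Let $\chi$ be ramified. Squaring is a bijection of $k^\times$ which preserves $\psi_k$, and this gives (1). It also gives (2), since the norm of a ramified extension induces squaring on $k$. Finally, (3) is the Hasse--Davenport lifting relation.
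\end{proof}

\end{document}
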